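\documentclass[final,5p,times,twocolumn,number]{elsarticle}
\usepackage{amssymb,amsmath}

\begin{document}
\begin{frontmatter}

\title{Exact Restricted Phase Space Thermodynamics of 4D Dyonic AdS Black Holes in Kaniadakis Statistics: Reentrant Transition and Conditions for a Superfluid $\lambda$ Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the restricted phase space thermodynamics of the 4D dyonic AdS black hole with Kaniadakis entropy to all orders in the deformation parameter $\kappa$. At fixed central charge $C$, whichever charges or potentials are held fixed, the shape of the $T-S$ curve depends on two numbers, and we derive the complete phase diagram. The critical points form two lines, obtained in closed parametric form, which merge at a cusp. Between them we find a reentrant small/large/small transition alongside the Van der Waals one, and it survives for arbitrarily small $\kappa$. No transition remains once the fixed charge exceeds about $0.049/\kappa$, and every stable phase is only locally stable. The same diagram holds for a whole class of entropies. We then settle the existence of the superfluid $\lambda$ line in the mixed $(\tilde\Phi_e,\tilde Q_m)$ ensemble. At fixed $\tilde Q_m$ and $C$, no smooth increasing function of the Bekenstein--Hawking entropy produces such a line. In Kaniadakis statistics it does appear when $C(1-l^2\tilde\Phi_e^2)$ is held at a critical value. It is then a quarter ellipse in the $\tilde\Phi_e-T$ plane, on which the heat capacity diverges with exponent $2/3$. At the cusp the exponent becomes $3/4$.
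\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}
Black hole mechanics became thermodynamics when a horizon of surface gravity $\kappa_s$ and area $A$ was assigned the temperature and entropy \cite{Bek,Haw}
\begin{equation}
T_H=\frac{\kappa_s}{2\pi},\qquad S_{BH}=\frac{A}{4G},
\end{equation}
in units $\hbar=c=k_B=1$. In AdS space these quantities lead to the Hawking--Page transition \cite{HP} and, for charged black holes, to a transition of Van der Waals type \cite{CEJM}.

Treating the cosmological constant as a pressure sharpened the analogy with fluids \cite{KM}. It also revealed reentrant transitions \cite{GKM,AKM} and lines of second order transitions, called $\lambda$ lines after superfluid helium \cite{HMT,DHM}. The general conditions for a $\lambda$ line have been raised as an open problem \cite{KMT,Xu}. Visser added the central charge $C$ and its chemical potential $\mu$ to the first law \cite{Vis}. Restricted phase space thermodynamics (RPST) keeps this pair and freezes the AdS radius \cite{GZ}. When both Newton's constant and the AdS radius vary, Bai, Li and Tao found a $\lambda$ line of the charged black hole at a tuned value of $C$ \cite{BLT}.

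Dyonic black holes carry two charges, so one charge and one potential can be fixed together. This mixed ensemble has a liquid--gas transition already with the area law \cite{DJS}, and it has been examined in RPST with the Bekenstein--Hawking and R\'enyi entropies \cite{BP1}.

Among the proposed generalizations of the area law, the one based on Kaniadakis statistics \cite{Kan} reads
\begin{equation}
\label{eq:SK}
S=\frac1\kappa\sinh(\kappa S_{BH}).
\end{equation}
Luciano and Saridakis wrote down the corresponding equation of state of the charged AdS black hole and located one critical point to order $\kappa^2$ \cite{LS}. Hazarika, Bhattacharjee and Phukon found an unstable ultra-large branch for rotating black holes at sample parameter values \cite{HBP}. Baruah and Phukon studied the dyonic black hole in RPST with the mass truncated at order $\kappa^2$ \cite{BP}. They reported the ultra-large branch, a similarity between varying $\kappa$ and varying $C$, and a $\lambda$ transition in the mixed ensemble. The truncation is still in use in recent work \cite{BBP}. However, the new branch lies at $\kappa S$ of order one, where the expansion is not controlled.

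In this paper we remove the truncation and determine the phase structure for all values of the parameters. To our knowledge the exact critical lines, their cusp and the reentrant phase have not been obtained before for this entropy. Two critical points accompanied by a large/small/large reentrance are familiar from other models \cite{GKM,GUP}, and sorting black holes by the extrema of the temperature is the approach of \cite{ZLZZ}. Here the number of extrema and the order of all transitions are derived analytically for a class of entropies. The conditions for a $\lambda$ line are derived for an arbitrary entropy function.

Section \ref{sec:rpst} sets up the ensembles. Section \ref{sec:eos} gives the exact equation of state, followed by the phase diagram, the $\lambda$ transition and the remaining processes. Section \ref{sec:disc} discusses the results, and \ref{app} contains the supporting calculations. Decimal numbers are rounded solutions of the displayed equations, and no argument depends on them.

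\section{RPST thermodynamics of dyonic black holes}
\label{sec:rpst}
The Einstein--Maxwell action
\begin{equation}
I=\frac1{16\pi G}\int d^4x\sqrt{-g}\left(R+\frac6{l^2}-GF^2\right)
\end{equation}
has the solution $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega^2$ with
\begin{equation}
f=1+\frac{r^2}{l^2}-\frac{2GM}{r}+\frac{G(Q_e^2+Q_m^2)}{r^2}.
\end{equation}
We use the RPST variables $C=l^2/G$ and $\tilde Q_i=lQ_i/\sqrt G$, $i=e,m$, and write $\sigma=S_{BH}=\pi r_+^2/G$. The condition $f(r_+)=0$ gives
\begin{equation}
\label{eq:M}
M=\frac{\sigma^2+\pi C\sigma+\pi^2(\tilde Q_e^2+\tilde Q_m^2)}{2\pi^{3/2}l\sqrt{C\sigma}}.
\end{equation}
As in \cite{LS,BP}, the entropy is a function $S(\sigma)$, the mass is unchanged, and the intensive variables are defined by
\begin{equation}
dM=TdS+\tilde\Phi_ed\tilde Q_e+\tilde\Phi_md\tilde Q_m+\mu\,dC.
\end{equation}
In particular,
\begin{equation}
\label{eq:Phi}
\tilde\Phi_i=\frac{\sqrt\pi\,\tilde Q_i}{l\sqrt{C\sigma}}.
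\end{equation}

We fix $C$ and, for each $i$, either the charge or the potential. Let $\tilde Q^2$ be the sum of squares of the fixed charges and $\tilde\Phi^2$ that of the fixed potentials. Thus the mixed ensemble has $\tilde Q^2=\tilde Q_m^2$ and $\tilde\Phi^2=\tilde\Phi_e^2$. Subtracting $\tilde\Phi_i\tilde Q_i$ from $M$ for each fixed potential, we get in all four ensembles
\begin{equation}
\label{eq:H}
H=\frac{\sigma^2+\pi C(1-l^2\tilde\Phi^2)\sigma+\pi^2\tilde Q^2}{2\pi^{3/2}l\sqrt{C\sigma}},
\end{equation}
with $T=\partial H/\partial S$ and free energy $F=H-TS$.

\section{Exact equation of state and homogeneity in Kaniadakis statistics}
\label{sec:eos}
We write $S=h(y)/\kappa$ with $y=\kappa\sigma$ and $\kappa>0$, so that \eqref{eq:SK} is the case $h=\sinh y$. Define
\begin{equation}
\label{eq:ab}
a=\pi\kappa C(1-l^2\tilde\Phi^2),\qquad b=(\pi\kappa\tilde Q)^2\ge0.
\end{equation}
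Differentiating \eqref{eq:H} gives $T=T_0\tau$, where $T_0^{-1}=4\pi^{3/2}l\sqrt{\kappa C}$ and
\begin{equation}
\label{eq:tau}
\tau=\frac{N}{W},\quad N=3y^2+ay-b,\quad W=y^{3/2}h'(y).
\end{equation}
A prime denotes $\partial_y$. Up to the scales of its axes, the $T-S$ curve depends only on $a$ and $b$. At fixed $\tilde Q/C$ and $\tilde\Phi$, therefore, $\kappa$ and $C$ enter only through $\kappa C$. This is the exact form of the similarity noticed in \cite{BP}.

The mass \eqref{eq:M} is homogeneous of degree one in $(\sigma,\tilde Q_i,C)$. Euler's theorem gives, for the entropy \eqref{eq:SK},
\begin{equation}
M=T\sigma\cosh(\kappa\sigma)+\tilde\Phi_e\tilde Q_e+\tilde\Phi_m\tilde Q_m+\mu C.
\end{equation}
The first term equals $TS$ only in the limit $\kappa\to0$.

Our derivation of the phase diagram uses three properties of the entropy:
\begin{itemize}
\item[(i)] $h$ is smooth on $[0,\infty)$, with $h(0)=0$ and $h'(0)=1$;
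\item[(ii)] $W''>0$ for $y>0$, and $W''\to\infty$ as $y\to\infty$;
\item[(iii)] $W'''$ has exactly one positive zero $y_*$, and it is simple.
\end{itemize}
In \ref{app} we verify them for the Kaniadakis entropy, for every entire nonconstant $h'$ with $h'(0)=1$ and nonnegative Taylor coefficients, and for a range of Sharma--Mittal entropies.

By (i), $W\simeq y^{3/2}$ near zero, together with its derivatives. Hence $W'''$ is negative below $y_*$ and positive above it. By (ii), $W'>0$, $W/y^2\to\infty$, and
\begin{equation}
U\equiv yW'-W>0,
\end{equation}
because $U(0)=0$ and $U'=yW''$. In particular $y/W$ is strictly decreasing.

At ensemble temperature $T_0t$, the off-shell free energy in units of $T_0/\kappa$ is
\begin{equation}
\label{eq:F}
\mathcal F=\frac{2(y^2+ay+b)}{\sqrt y}-t\,h(y),\qquad \mathcal F'=(\tau-t)h'.
\end{equation}
Its local minima are the branches with $\tau'>0$, which we call stable. Since $h/y^{3/2}\to\infty$, $\mathcal F$ is unbounded below for every $t>0$. Stability is therefore always local. By the preferred phase we mean the stable branch of lowest free energy.

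\subsection{Thermodynamic processes and phase transitions}
\label{sec:phases}
We begin with the turning points of the $T-S$ curve. Differentiation of \eqref{eq:tau}, detailed in \ref{app}, gives
\begin{align}
\tau'&=\frac{U}{W^2}\,(\alpha_b-a),\quad \alpha_b=\frac{6yW+(b-3y^2)W'}{U},\label{eq:tp}\\
\alpha_b'&=\frac{WW''}{U^2}\,(b_c-b),\label{eq:ap}
\end{align}
with $b_c(y)$ as in \eqref{eq:crit} below. We also have
\begin{equation}
yW^2\tau'=(3y^2+b)W-NU,
\end{equation}
so every stationary point has $N>0$, that is, positive temperature.

A critical point satisfies $\partial_ST=\partial_S^2T=0$. Equivalently, $N-\tau_cW$ and its first two derivatives vanish. These three equations are linear in $\tau_c$, $a$ and $b$, and their solution is
\begin{equation}
\label{eq:crit}
\tau_c=\frac6{W''},\quad a_c=\frac{6W'}{W''}-6y,\quad b_c=\frac{6U}{W''}-3y^2.
\end{equation}
Both $a_c$ and $b_c$ vanish at $y=0$, and
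\begin{equation}
\label{eq:cusp}
a_c'=-\frac{6W'W'''}{W''^2},\qquad b_c'=-\frac{6UW'''}{W''^2}.
\end{equation}
They therefore increase up to the same point $y_*$ and decrease after it. The critical curve consists of two arcs that meet in a cusp at $(a_*,b_*)=(a_c(y_*),b_c(y_*))$.

For every $a$, the function $\tau$ is positive at large $y$ and tends to zero, so $\tau'<0$ at arbitrarily large $y$. By \eqref{eq:tp}, $\liminf_{y\to\infty}\alpha_b=-\infty$. Taking $b=0$ in \eqref{eq:ap}, we see that $b_c$ must become negative. It thus has a unique positive zero $y_0>y_*$. Beyond $y_0$, every $\alpha_b$ decreases to $-\infty$.

For the Kaniadakis entropy, with $u=y\tanh y$ and $\Delta=3+4y^2+12u$, equation \eqref{eq:crit} becomes
\begin{equation}
\label{eq:critK}
\begin{gathered}
a_c=\frac{6y(3-4y^2-8u)}{\Delta},\quad b_c=\frac{3y^2(1-4y^2-4u)}{\Delta},\\
\tau_c=\frac{24\sqrt y}{\Delta\cosh y}.
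\end{gathered}
\end{equation}
The cusp lies at the root of $(18y+8y^3)\tanh y=3-36y^2$:
\begin{equation}
y_*\approx0.2355,\quad a_*\approx0.854,\quad b_*\approx0.0241.
\end{equation}
The point $y_0\approx0.357$ solves $4(y^2+u)=1$, and $a_0\equiv a_c(y_0)\approx0.650$.

As a check, \eqref{eq:critK} gives $36b_c/a_c^2=1+16y^2/3+O(y^4)$. For a purely electric black hole with $G=1$ and pressure $P=3/(8\pi l^2)$, this is $P_c=1/(96\pi Q_e^2)+2\pi\kappa^2Q_e^2+O(\kappa^4)$, in agreement with Eq.~(40) of \cite{LS}.

We can now count the branches. Let $b>0$, so that $\alpha_b\simeq3b/y\to+\infty$ as $y\to0$. If $b\ge b_*$, then $\alpha_b$ is strictly decreasing by \eqref{eq:ap}. For every $a$ the temperature has a single maximum, and there is one stable and one unstable branch.

If $0<b<b_*$, the equation $b_c(y)=b$ has exactly two roots, $y_-<y_*<y_+$. The function $\alpha_b$ falls to $a_-=a_c(y_-)>0$, rises to $a_+=a_c(y_+)$, and then falls to $-\infty$. For $a\le a_-$ or $a\ge a_+$ there are again two branches. The critical point at $a=a_-$ lies inside the stable branch, and the one at $a=a_+$ lies inside the unstable branch. For $a_-<a<a_+$ there are exactly three turning points $y_1<y_2<y_3$: a maximum, a minimum and a maximum. They separate the small (stable), intermediate, large (stable) and ultra-large black holes.

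It remains to find the preferred phase when there are four branches. Write $\tau_j=\tau(y_j)$. For $\tau_2\le t\le\min(\tau_1,\tau_3)$, let $y_S\le y_1$ and $y_L\in[y_2,y_3]$ be the small and large solutions of $\tau=t$. By \eqref{eq:F}, the free energy of the large black hole minus that of the small one is
\begin{equation}
\delta\mathcal F(t)=\int_{y_S}^{y_L}(\tau-t)\,h'\,dy.
\end{equation}
The integrand vanishes at both ends, so
\begin{equation}
\frac{d\,\delta\mathcal F}{dt}=h(y_S)-h(y_L)<0.
\end{equation}
At $t=\tau_2$ the integrand is positive. Hence $\delta\mathcal F$ has at most one zero, and it has one precisely when it is nonpositive at $t=\min(\tau_1,\tau_3)$.

We first compare the two maxima. Since $\tau'(y_j)=0$ and $\partial_a\tau=y/W$,
\begin{equation}
\frac{d}{da}(\tau_3-\tau_1)=\frac{y_3}{W(y_3)}-\frac{y_1}{W(y_1)}<0.
\end{equation}
At $a=a_-$ we have $y_1=y_2$, and $\tau$ increases all the way to $y_3$, so $\tau_3>\tau_1$. At $a=a_+$ we have $y_2=y_3$, and $\tau$ decreases beyond $y_1$, so $\tau_3<\tau_1$. There is thus a unique $a_r\in(a_-,a_+)$ with $\tau_1=\tau_3$.

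For $a_-<a\le a_r$ we have $\tau_1\le\tau_3$, and the integrand of $\delta\mathcal F(\tau_1)$ is negative. There is exactly one first order transition, after which the large black hole stays preferred up to the maximal temperature. This is the Van der Waals regime.

For $a_r\le a\le a_+$ the large branch ends first, and the deciding quantity is
\begin{equation}
\label{eq:D}
D(a)=\delta\mathcal F(\tau_3)=\int_{y_S}^{y_3}(\tau-\tau_3)\,h'\,dy.
\end{equation}
At $a=a_r$ we have $y_S=y_1$ and the integrand is negative. At $a=a_+$ it is positive. In between,
\begin{equation}
\label{eq:Dp}
\frac{dD}{da}=\int_{y_S}^{y_3}\left(\frac{y}{W(y)}-\frac{y_3}{W(y_3)}\right)h'\,dy>0.
\end{equation}
So $D$ has a unique zero $a_z\in(a_r,a_+)$.

For $a_r<a<a_z$ the large black hole takes over at a first order transition and then ceases to exist at $\tau_3$. For $\tau_3<t<\tau_1$ the small black hole is again the only stable one. The free energy jumps by $-D>0$ at $\tau_3$, so this second transition is of zeroth order and the sequence is reentrant. For $a_z\le a<a_+$ the large black hole is never preferred. This completes the derivation of Table \ref{tab}.

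\begin{table}[t]
\centering\small
\begin{tabular}{lcl}
\hline
Range & Branches & Behaviour as $T$ increases\\
\hline
$a<a_-$ & 2 & no transition\\
$a=a_-$ & 2 & second order transition\\
$a_-<a\le a_r$ & 4 & small $\to$ large\\
$a_r<a<a_z$ & 4 & small $\to$ large $\to$ small\\
$a_z\le a<a_+$ & 4 & small throughout\\
$a\ge a_+$ & 2 & no transition\\
\hline
\end{tabular}
\caption{Phase diagram for $0<b<b_*$ and any entropy obeying (i)--(iii). The thresholds depend on $b$ and satisfy $0<a_-<a_r<a_z<a_+<a_*$. For $b\ge b_*$ there are two branches and no transition.}
\label{tab}
\end{table}

In the mixed ensemble each threshold $a_j$ is crossed at
\begin{equation}
l^2\tilde\Phi_e^2=1-\frac{a_j}{\pi\kappa C},
\end{equation}
provided the right side is nonnegative. In Kaniadakis statistics a transition between stable black holes requires
\begin{equation}
\label{eq:bounds}
\begin{gathered}
\kappa|\tilde Q|<\sqrt{b_*}/\pi\approx0.0494,\\
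\kappa C(1-l^2\tilde\Phi^2)<a_*/\pi\approx0.272.
\end{gathered}
\end{equation}
Neither bound has a counterpart for the area law. As $b\to b_*$ the window $(a_-,a_+)$ closes, but reentrance keeps a fixed share of it. We show in \ref{app} that, for every entropy in the class,
\begin{equation}
\label{eq:ratio}
a_+-a_-\propto(b_*-b)^{3/2},\qquad\frac{a_z-a_r}{a_+-a_-}\to\frac{\sqrt6}{18}.
\end{equation}

We next set $b=0$. This covers the neutral black hole and the ensemble $(\tilde\Phi_e,\tilde\Phi_m)$. Now $\alpha_0\simeq3y$ near zero. It rises to $a_0$ at $y_0$ and then falls to $-\infty$. For $a\le0$ there is one stable and one unstable branch, and for $a\ge a_0$ there is no stable branch. For $0<a<a_0$ a stable branch $(y_2,y_3)$ lies between two unstable ones.

In the last case the on-shell free energy starts from the thermal AdS value zero at $y=0$ and has derivative $-h\tau'$. It is positive at $y_2$ and decreases along the stable branch to $D_0(a)$, which is \eqref{eq:D} with $y_S=0$. Equation \eqref{eq:Dp} still holds, and the sign of the integrand gives $D_0(0)<0<D_0(a_0)$. A Hawking--Page transition therefore occurs exactly for $0<a<a_{HP}$, where $a_{HP}$ is the unique zero of $D_0$. For $h=\sinh y$, solving the on-shell inequality $\mathcal F<0$ for $a$ gives
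\begin{equation}
a_{HP}=\max_{y>0}\frac{y(3\tanh y-2y)}{2y-\tanh y}\approx0.372.
\end{equation}

This threshold also controls reentrance at small charge. Fix $0<a<a_0$ and let $b\to0$. Then $a_-\to0$ and $a_+\to a_0$, so there are four branches. The value $\tau_3$ stays bounded, while $\tau(2b/a)\ge b/W(2b/a)\to\infty$. Hence $\tau_1\to\infty$ and $a>a_r$. Moreover $y_S<y_-\to0$ and $b<3y_S^2+ay_S$, so $\mathcal F(y_S)\to0$ and $D\to D_0(a)$. We conclude that
\begin{equation}
a_r\to0,\qquad a_z\to a_{HP}\qquad(b\to0).
\end{equation}
However small $\kappa$ is, a weakly charged black hole with $0<a<a_{HP}$ is reentrant.

\subsection{Superfluid $\lambda$ phase transition}
\label{sec:lambda}
Following \cite{HMT}, a $\lambda$ line in the $X-T$ plane requires a critical point for every $X$ in an interval, with the other control variables fixed. For the Kaniadakis entropy, Section \ref{sec:phases} shows that at fixed $\tilde Q_m$ and $C$ there are at most two critical values of $\tilde\Phi_e^2$. At most one of them lies on a stable branch.

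The absence of a line is not special to this entropy. Drop (i)--(iii), and assume only that $h$ is smooth with $h'>0$ for $y>0$. On the region $N>0$ put $L=\partial_y\ln\tau$, so that critical points are the solutions of $L=\partial_yL=0$. The entropy contributes to $L$ only through $-W'/W$, which does not depend on $a$ or $b$. Using $yN'=N+3y^2+b>0$, we find
\begin{equation}
\label{eq:mixed}
\partial_aL=-\frac{3y^2+b}{N^2}<0,\qquad\partial_bL=\frac{N'}{N^2}>0.
\end{equation}

Fix $b$. By \eqref{eq:mixed} and the implicit function theorem, the set $L=0$ is covered by countably many smooth graphs $a=\xi(y)$. On each of them $\xi'=-\partial_yL/\partial_aL$, so critical points are stationary points of $\xi$. By Sard's theorem \cite{Sard}, the values that a $C^1$ function of one variable takes at its stationary points have measure zero. Thus the critical values of $a$ at fixed $b$ contain no interval. The second inequality in \eqref{eq:mixed} gives the same conclusion with $a$ and $b$ exchanged. No regularity of the would-be line has been assumed.

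By \eqref{eq:ab}, varying one fixed charge sweeps out an interval of $b$ at constant $a$. Varying one fixed potential sweeps out an interval of $a$ at constant $b$. So does varying $C$, unless $l^2\tilde\Phi^2=1$. In that exceptional case $a=0$ for all $C$, and $C$ only rescales the temperature. The critical conditions then read $N=\tau W$, $6y=\tau W'$ and $6=\tau W''$, with $\tau>0$. We have proved the following.

\emph{For any smooth entropy $S(S_{BH})$ with positive derivative, none of the four ensembles has a $\lambda$ line in a charge--temperature or potential--temperature plane. A line of critical points exists in the $C-T$ plane if and only if $l^2\tilde\Phi^2=1$ and, for some $y>0$,}
\begin{equation}
\label{eq:exc}
yW''=W'>0,\qquad b=3y^2-6yW/W'.
\end{equation}

Entropies obeying (i)--(iii) never satisfy \eqref{eq:exc}, since all their critical points with $b\ge0$ have $a>0$. The exception does occur, however. \ref{app} shows that the exponentially corrected entropy $S=S_{BH}+e^{-S_{BH}}$ of \cite{CG} has a stable line $T_\lambda\propto C^{-1/2}$ at one value of $\tilde Q_m^2$.

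The line reported in \cite{BP} therefore cannot be a $\lambda$ line of the exact theory at fixed $\tilde Q_m$ and $C$. A $\lambda$ line can still be obtained as the edge of the first order surface in a larger parameter space, which is the mechanism of \cite{BLT}. Return to (i)--(iii) and fix $\tilde Q_m$ with $0<b<b_*$. By Table \ref{tab}, a second order transition occurs if and only if
\begin{equation}
\label{eq:slice}
C\,(1-l^2\tilde\Phi_e^2)=\frac{a_-(b)}{\pi\kappa}.
\end{equation}
On this slice $a$ and $b$ are constant. Every potential $0\le l\tilde\Phi_e<1$ has a second order transition and no first order one. Eliminating $C$ from $T_0$, we obtain
\begin{equation}
\label{eq:ellipse}
T_\lambda=\frac{\tau_c(y_-)}{4\pi l\sqrt{a_-}}\sqrt{1-l^2\tilde\Phi_e^2},\qquad S_\lambda=\frac{h(y_-)}{\kappa}.
\end{equation}
The $\lambda$ line is a quarter ellipse, and the entropy is constant along it. For the Kaniadakis entropy its height is given explicitly by \eqref{eq:critK}.

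To find the heat capacity $\mathcal C=T\partial_TS=h'\tau/(\kappa\tau')$, we expand $N-\tau_cW$ about its triple zero. Since $N'''=0$,
\begin{equation}
\frac{T}{T_\lambda}-1\simeq K(y-y_-)^3,\qquad K=-\frac{W'''(y_-)}{6W(y_-)}>0.
\end{equation}
On both sides of the line, and with the same amplitude all along it,
\begin{equation}
\mathcal C\simeq\frac{h'(y_-)}{3\kappa K^{1/3}}\left|\frac{T}{T_\lambda}-1\right|^{-2/3}.
\end{equation}

As $b\to b_*$ we have $K\to0$, and the amplitude diverges. At the cusp the zero is of fourth order, $1-T/T_*\simeq K_*(y-y_*)^4$, with $K_*=W''''(y_*)/[24W(y_*)]>0$. The critical temperature $T_*$ is then the highest temperature of any black hole, and on the stable side
\begin{equation}
\mathcal C\simeq\frac{h'(y_*)}{4\kappa K_*^{1/4}}\left(1-\frac{T}{T_*}\right)^{-3/4}.
\end{equation}
For larger magnetic charge there is no critical point at all.

\subsection{Other processes}
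At fixed entropy the relation \eqref{eq:Phi} between charge and potential is linear. At fixed temperature in the mixed ensemble we have $(\partial y/\partial a)_\tau=-y/(W\tau')$, and therefore
\begin{equation}
\left(\frac{\partial\tilde Q_e}{\partial\tilde\Phi_e}\right)_T=l\sqrt{\frac{Cy}{\pi\kappa}}\left(1+\frac{\pi\kappa Cl^2\tilde\Phi_e^2}{W\tau'}\right).
\end{equation}
Every branch that we have called stable is thus also stable against electric charge fluctuations. For $\tilde\Phi_e\ne0$ this susceptibility diverges on the $\lambda$ line.

For the $\mu-C$ process, fixing $S$ fixes $\sigma$. With $Z=\sigma^2+\pi^2(\tilde Q_e^2+\tilde Q_m^2)$, equation \eqref{eq:M} gives
\begin{equation}
\mu=\frac{\pi C\sigma-Z}{4\pi^{3/2}lC^{3/2}\sqrt\sigma},\qquad C_{max}=\frac{3Z}{\pi\sigma}.
\end{equation}
In terms of $c=C/C_{max}$ this is $\mu/\mu_{max}=(3c-1)/(2c^{3/2})$. The curve found in \cite{GZ,BP} is therefore exact for every entropy function $S(S_{BH})$.

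\section{Discussion}
\label{sec:disc}
In Section \ref{sec:eos} the four ensembles were reduced to one equation of state, in which the entropy enters only through $W$. The single zero of $W'''$ then fixes the whole phase diagram. It allows at most four branches and produces the two critical arcs and their cusp. The four-branch region splits into a Van der Waals part, a reentrant part and a part with no transition. Section \ref{sec:lambda} gave the necessary and sufficient conditions for a $\lambda$ line, and the line itself in \eqref{eq:slice} and \eqref{eq:ellipse}.

The exact solution confirms the ultra-large branch of \cite{BP} but moves it by a finite amount. As $\kappa\to0$ at fixed $C$ and charges, the branch begins at $2y\tanh y=1$, that is, at $\kappa S\approx0.85$. The truncated temperature gives $\kappa S=\sqrt{12/35}\approx0.59$, so the error does not shrink with $\kappa$.

We do not find the reversal of the transition by a magnetic charge that was reported there. At fixed charges only $\tilde Q_e^2+\tilde Q_m^2$ enters. Since $a_-(b)$ is increasing by \eqref{eq:cusp}, the first order transition always lies on the small-charge side of the stable critical point. The opposite ordering of the four-branch region occurs only at the unstable critical point.

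Three limitations should be kept in mind. First, the temperature defined by the first law is $T_H/h'$ and not the Hawking temperature, a known difficulty of generalized entropies \cite{NOF}. Second, the free energy is unbounded below, so the phase diagram compares metastable states. A large black hole heated past $\tau_3$ may grow without bound instead of reaching the small branch. Third, the word superfluid refers only to the line of continuous transitions, as no condensate is involved. Rotation and ensembles at fixed $\mu$ are not covered by our results. The argument based on \eqref{eq:mixed} applies to them wherever the corresponding mixed derivative does not vanish.

\appendix
\section{}
\label{app}

\emph{Properties (i)--(iii).} Let $h(0)=0$ and let $h'=1+\sum_{n\ge1}c_ny^n$ be entire, with $c_n\ge0$ not all zero. This includes $h'=\cosh y$. Every term of $W''$ is nonnegative, the first is positive, and at least one is unbounded at large $y$. This gives (ii). Also
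\begin{equation}
y^{3/2}W'''=-\tfrac38+\sum_{n\ge1}c_n\left(n+\tfrac32\right)\left(n^2-\tfrac14\right)y^n
\end{equation}
increases from $-3/8$ to infinity with positive slope, which gives (iii). For $h'=\cosh y$ and $u=y\tanh y$,
\begin{equation}
\begin{aligned}
W'&=y^{1/2}\left(\tfrac32+u\right)\cosh y,\\
W''&=y^{-1/2}\left(\tfrac34+y^2+3u\right)\cosh y,\\
W'''&=y^{-3/2}\left[-\tfrac38+\tfrac92y^2+\left(\tfrac94+y^2\right)u\right]\cosh y.
\end{aligned}
\end{equation}
These yield \eqref{eq:critK} and the equation for $y_*$.

The Sharma--Mittal entropy $S=[(1+\delta\sigma)^{R/\delta}-1]/R$ \cite{SM} corresponds to $\kappa=\delta$ and $h'=(1+y)^p$, with $p=R/\delta-1$. Here
\begin{equation}
\begin{aligned}
\frac{y^{1/2}W''}{(1+y)^{p-2}}&=\tfrac34+\left(p+\tfrac12\right)\left[3y+\left(p+\tfrac32\right)y^2\right],\\
\frac{y^{3/2}W'''}{(1+y)^{p-3}}&=-\tfrac38+\tfrac94\left(p-\tfrac12\right)y\\
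&\quad+\left(p^2-\tfrac14\right)\left[\tfrac92y^2+\left(p+\tfrac32\right)y^3\right].
\end{aligned}
\end{equation}
Hence (i)--(iii) hold for $p>1/2$, that is, for $R>3\delta/2>0$.

\emph{Equations \eqref{eq:tp} and \eqref{eq:ap}.} Put $Y=6yW+(b-3y^2)W'$. Then $N'W-NW'=Y-aU$, which is \eqref{eq:tp}. From $Y'=6W+(b-3y^2)W''$ and $U'=yW''$ we get
\begin{equation}
Y'U-YU'=W\left[6U-(b+3y^2)W''\right],
\end{equation}
and the right side equals $WW''(b_c-b)$. This is \eqref{eq:ap}.

\emph{Equation \eqref{eq:ratio}.} By \eqref{eq:cusp} and (iii), $b_c''(y_*)<0$. Set $b=b_*+\frac12b_c''(y_*)\epsilon^2$ and $y=y_*+\epsilon v$. Integrating \eqref{eq:ap} gives
\begin{equation}
\alpha_b(y)-\alpha_b(y_*)=k_1\epsilon^3\left[v-v^3/3+O(\epsilon)\right].
\end{equation}
Writing $a=\alpha_b(y_*)+k_1\epsilon^3\eta$ and integrating \eqref{eq:tp}, we obtain
\begin{equation}
\tau(y)-\tau(y_*)=-k_2\epsilon^4\left[v^4-6v^2+12\eta v+O(\epsilon)\right].
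\end{equation}
The constants $k_1$ and $k_2$ are positive. The errors are uniform for bounded $v$ and $\eta$, together with their derivatives.

The limiting quartic has three turning points for $|\eta|<2/3$, and its two outer extrema are equal at $\eta=0$. At $\eta=2\sqrt6/27$, with $v=\sqrt{2/3}\,w$, it equals
\begin{equation}
\tfrac49\left[(w+3)(w+1)(w-2)^2-12\right].
\end{equation}
The product $(w+3)(w+1)(w-2)^2$ integrates to zero over $[-3,2]$, which is the condition $D=0$ in the limit. The limits of $(\tau_3-\tau_1)/\epsilon^4$ and $D/\epsilon^5$ are strictly monotonic in $\eta$, by the argument of Section \ref{sec:phases}, so their zeros are the limits of the exact zeros. The thresholds $a_-$, $a_r$, $a_z$ and $a_+$ thus correspond to $\eta\to-2/3$, $0$, $2\sqrt6/27$ and $2/3$. This proves \eqref{eq:ratio}.

\emph{An entropy satisfying \eqref{eq:exc}.} Take $\kappa=1$ and $h'=1-e^{-y}$, so that $W'>0$. At $a=0$,
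\begin{equation}
\tau'=\frac{W'}{W^2}(b-\beta),\qquad\beta=3y^2-\frac{6yW}{W'},
\end{equation}
and $\beta'=6W(yW''-W')/W'^2$. A direct calculation gives
\begin{equation}
yW''-W'=y^{1/2}e^{-y}\left[y(2-y)-\tfrac34(e^y-1)\right].
\end{equation}
The bracket is strictly concave, vanishes at $y=0$ with positive slope, and is negative at $y=1$. It therefore has a single positive zero $y_c\approx0.83$, which is simple. Since $\beta(0^+)=0$, the function $\beta$ has a positive, nondegenerate global maximum at $y_c$. For $b=\beta(y_c)$ we have $\tau'\ge0$, with a double zero at $y_c$ and no other zero. This is a stable critical point for every $C$, and $T_\lambda\propto C^{-1/2}$. The horizon is of Planck size here, so the example serves only to show that the exception in Section \ref{sec:lambda} is needed.

\end{document}
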